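\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sinfty}{S_{\infty}}

\title{Distortion Elements and Free Disks on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a distortion element in the identity component of the group of
$C^1$ diffeomorphisms of a closed oriented surface. Franks and Handel proved
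that in genus at least two every $f$-invariant probability measure is
supported on $\Fix(f)$, and they obtained companion statements for the torus
and the sphere. We give a short proof of their full theorem. Its only input
from surface dynamics is the classical lemma on chains of free disks. It uses
neither Thurston's classification, nor homotopy Brouwer theory, nor transverse
foliations.
\end{abstract}

\section{Introduction and Notation}

Throughout, $S$ is a closed connected oriented surface with a metric of
constant curvature, and $\Diff(S)_0$ is the component of the identity in the
group of its $C^1$ diffeomorphisms. We write $\Fix$, $\Per$ and $\supp$ for
fixed set, periodic set and support. All isotopies start at the identity. The
unit disk is $\D$ and its boundary circle is $\sinfty$.

\begin{defn}
An infinite order element $f$ of a group is a {\em distortion element} if it
lies in a finitely generated subgroup whose word length satisfies
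$\liminf_{n\to\infty}|f^n|/n=0$.
\end{defn}

\begin{remark}\label{rem:small}
By subadditivity the $\liminf$ is a limit. A connected topological group is
generated by each neighborhood of the identity. So if $f$ is a distortion
element in $\Diff(S)_0$, then \emph{for every $C^1$ neighborhood $\mathcal U$
of the identity, $f^n$ is a product of $o(n)$ elements of $\mathcal U$}. This
is all that we use about $f$. It implies in particular that $f^n$ and $f^{-n}$
have Lipschitz constants at most $e^{o(n)}$.
\end{remark}

Polterovich \cite{P} showed that groups of Hamiltonian diffeomorphisms of a
surface of genus at least two have no distortion elements. Franks and Handel
extended this to arbitrary invariant measures, with applications to actions of
higher rank lattices. Their main theorem is the following.

\begin{thm}[\cite{FH}, Theorem 1.3]\label{main}
Let $f$ be a distortion element in $\Diff(S)_0$ that preserves a Borel
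probability measure $\mu$. Then $\supp(\mu)\subset\Fix(f^n)$ in each of the
following cases.
\begin{enumerate}
\item The genus of $S$ is at least two and $n=1$.
\item $S=T^2$, $\Per(f)\neq\emptyset$, and $n>0$ is least such that $f^n$ has a
fixed point.
\item $S=S^2$, some iterate of $f$ has at least three fixed points, and $f^n$
is the first such iterate.
\end{enumerate}
\end{thm}

The purpose of this paper is to give an elementary proof. The original proof
imports from \cite{FHper} a Thurston normal form relative to $\Fix(f)$,
together with most of the proof of the main theorem of that paper, which rests
on the homotopy Brouwer theory of \cite{Hfpt}. We know of no other proof of the
full statement. Parkhe \cite{Pa} carried the method over to surfaces with
boundary. Wang \cite{W} used a generalized action function to treat groups that
preserve a measure of full support in positive genus, with zero rotation vector
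in the case of the torus. Conejeros \cite{C} strengthened the conclusion on the
sphere, using Theorem~\ref{main} and the forcing theory of Le Calvez and Tal
\cite{LT1,LT2}. That theory is built on the equivariant foliation theorem of
\cite{L}.

None of these results is used here. We quote the free disk lemma
(Lemma~\ref{chain}) and otherwise only textbook topology, hyperbolic geometry
and ergodic theory. The argument has three parts.

In Sections~\ref{s:slow}--\ref{s:lift} we show, by repeatedly taking
logarithms, that no orbit winds at linear speed around an essential loop in the
complement of the fixed set. The same argument shows that on each component of
that complement $f$ has a lift $F:\D\to\D$ commuting with the covering
translations.

Section~\ref{s:sink} contains the main new point. The past and the future of a
free disk for $F$ are disjoint connected sets, and so determine two intervals
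in $\sinfty$. Returns to the disk contract these intervals. A typical recurrent
orbit therefore lifts to one that runs from a source in $\sinfty$ to a sink in
$\sinfty$.

In Section~\ref{s:proof} we look at the geodesic from the source to the sink.
If its projection is simple, the orbit moves at linear speed in homology. If
not, the length of some arc grows exponentially. Distortion forbids both.

Several ideas are borrowed. Displacement and length growth are two of the three
obstructions used in \cite{FH}, and our notion of tracing is a variant of the
one there. Lemma~\ref{log} refines the bound on winding for $C^1$ maps found in
\cite{GG}. The induction in Section~\ref{s:tracing} is a tower in the style of
Papakyriakopoulos, with infinite cyclic covers as in \cite{Ho}. Adding fixed
points to an isotopy one at a time is standard \cite{J}, and the straight line
isotopy near a non-isolated fixed point comes from \cite{Hcomm}. Pasts and
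futures of free disks are used in \cite{LS} to construct Brouwer lines. The
crossing argument in Proposition~\ref{growth} is adapted from the forcing lemma
\cite[Proposition 20]{LT1}. The alternative between simple and self-crossing
geodesics is developed in \cite{GGL}, by means of forcing theory, for measures
of positive speed on closed hyperbolic surfaces.

\medskip
\noindent{\bf Standing assumption.} Call a finite set $Y\subset\Fix(f)$
\emph{admissible} if $S\setminus Y$ has negative Euler characteristic. From now
on $f$ is a distortion element in $\Diff(S)_0$ that has an admissible set, and
$X=\Fix(f)$. The set $X$ is not empty; in genus at least two this is the
Lefschetz theorem.

\section{Slow homeomorphisms}\label{s:slow}

We first put distortion in a form that passes to infinite cyclic covers.

\begin{defn}
A homeomorphism $h$ of $\C$ is {\em $\varepsilon$-small} if $h-\id$ is
$\varepsilon$-Lipschitz. A homeomorphism $\phi$ of $\C$ is {\em slow} if, for
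every $\varepsilon>0$, the iterate $\phi^n$ is a product of $o(n)$
$\varepsilon$-small homeomorphisms.
\end{defn}

Translations are $\varepsilon$-small for every $\varepsilon$.

\begin{lemma}\label{log}
Suppose that $\phi$ is slow and fixes $c$, and that $\hat\phi$ is a lift of
$\phi$ under the covering $w\mapsto c+e^w$ of $\C\setminus\{c\}$. Then
$\hat\phi$ is slow, and
$|\hat\phi^n(a)-\hat\phi^n(b)|\le|a-b|+o(n)$ uniformly in $a$ and $b$.
\end{lemma}

\begin{proof}
Let $\varepsilon\le1/2$ and write $\phi^n=h_N\cdots h_1$, where $N=o(n)$ and
$u_j=h_j-\id$ is $\varepsilon$-Lipschitz. Put $c_0=c$ and $c_j=h_j(c_{j-1})$,
so that $c_N=c$. The function
\[
q_j(w)=e^{-w}\bigl(u_j(c_{j-1}+e^w)-u_j(c_{j-1})\bigr)
\]
is bounded by $\varepsilon$. By the product rule it is
$2\varepsilon$-Lipschitz. Hence $\hat h_j(w)=w+\log(1+q_j(w))$ moves points by
at most $1$, and $\hat h_j-\id$ is $4\varepsilon$-Lipschitz. Since
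\[
c_j+e^{\hat h_j(w)}=h_j(c_{j-1}+e^w),
\]
each $\hat h_j$ is a homeomorphism and $\hat h_N\cdots\hat h_1$ is a lift of
$\phi^n$. This lift differs from $\hat\phi^n$ by a translation, and both
assertions follow.
\end{proof}

Suppose that $f_t$ is an isotopy to $f$ that fixes an admissible set $Y$
pointwise. Its \emph{planar model} is the following isotopy $\phi_t$ of $\C$.
If $S=S^2$, project stereographically from a point of $Y$. Otherwise lift $f_t$
to the universal cover $\tilde S$, which is $\C$ or $\D$, and in the second
case extend by the identity outside $\D$. In all cases the preimage of
$S\setminus Y$ is $\C\setminus Z$, where $Z$ is a closed set with at least two
points and $\phi_t$ fixes $Z$ pointwise.

\begin{lemma}\label{model}
The homeomorphism $\phi=\phi_1$ is slow. If $S\neq S^2$, then $\phi^n$ moves
points of $\tilde S$ a distance $o(n)$ in the lifted metric, uniformly.
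\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. By Remark~\ref{rem:small}, $f^n=\psi_N\cdots\psi_1$ with
$N=o(n)$ and with the $\psi_j$ as $C^1$ close to the identity as we wish.

Suppose that $S\ne S^2$. Let $\tilde\psi_j$ be the lift of $\psi_j$ close to
the identity; it commutes with covering translations. Then
$\phi^n=T_n\tilde\psi_N\cdots\tilde\psi_1$ for a central covering translation
$T_n$. In genus at least two $T_n=\id$. On the torus $T_n$ is a translation of
length $O(N)$, because $\phi$ has a fixed point. This proves the second
assertion, and also the first for the torus. If $\tilde S=\D$, then for $z$ in
a compact fundamental domain and any covering translation $T$ we have
\[
D\tilde\psi_j(Tz)=T'(\tilde\psi_j z)\,D\tilde\psi_j(z)\,T'(z)^{-1}.
\]
The ratio $T'(w)/T'(z)$ has the form $(1-\bar az)^2/(1-\bar aw)^2$ with
$|a|<1$, so it is close to $1$, uniformly in $T$, when $w$ is close to $z$.
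Thus $\tilde\psi_j-\id$ is $\varepsilon$-Lipschitz on $\D$. It tends to zero at
$\sinfty$, so the extension of $\tilde\psi_j$ by the identity is
$\varepsilon$-small.

Suppose that $S=S^2=\C\cup\{\infty\}$. Put $y_j=\psi_j\cdots\psi_1(\infty)$,
let $r_j$ be the smallest rotation of the sphere taking $y_{j-1}$ to $y_j$, and
put $\rho_j=r_j\cdots r_1$. The maps $h_j=\rho_j^{-1}\psi_j\rho_{j-1}$ fix
$\infty$ and are uniformly $C^1$ close to the identity on the sphere, and
$f^n=\rho_Nh_N\cdots h_1$. Near $\infty$ write $w=1/z$ and $h_j(z)=1/b(w)$.
Then $Dh_j(z)=b(w)^{-2}\,Db(w)\,w^2$, and $b(w)/w$ is close to $1$ because
$b(0)=0$. So $Dh_j$ is close to the identity on all of $\C$, and $h_j$ is
$\varepsilon$-small. Finally $\rho_N$ fixes $\infty$, so it is a rotation of
$\C$ and is a product of $O(1/\varepsilon)$ $\varepsilon$-small rotations.
\end{proof}

\section{Tracing}\label{s:tracing}

\begin{defn}
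Let $\Phi$ be a homeomorphism of the universal cover of a surface that commutes
with the covering translations. A covering translation $T$ is {\em traced} by
$\Phi$ if there are a compact set $K$ and $\delta>0$ such that, for infinitely
many $n>0$, the set $\Phi^nK$ meets $T^kK$ for some $k$ with $|k|\ge\delta n$.
\end{defn}

This depends only on the conjugacy class of $T$. We say that a loop is traced
by an isotopy of a surface if its conjugacy class is traced by the endpoint of
the lifted isotopy. (If the surface is disconnected, use the component
containing the loop.) A traced loop remains traced when the surface is included
in a larger one to which the isotopy extends. It also remains traced when it
lifts to a closed loop in a covering surface.

\begin{prop}\label{notrace}
An isotopy to $f$ that fixes an admissible set $Y$ pointwise traces no
essential loop in $S\setminus Y$.
\end{prop}

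\begin{proof}
Suppose that an essential loop is traced. A non-trivial covering translation of
$\tilde S$ has positive translation length, so by Lemma~\ref{model} the loop is
inessential in $S$. It therefore lifts to the planar model. We obtain
\begin{itemize}
\item a closed set $Z\subset\C$ with at least two points,
\item an isotopy $\phi_t$ of $\C$ fixing $Z$ pointwise, with $\phi_1$ slow, and
\item an essential loop $\gamma$ in $\C\setminus Z$, in general position, that
is traced by $\phi_t$.
\end{itemize}
Among all such triples choose one for which $\gamma$ has the fewest double
points.

Let $\beta$ be a simple subloop of $\gamma$, or $\gamma$ itself if it is
simple. The disk bounded by $\beta$ contains a point $c\in Z$, since otherwise
we could delete $\beta$ from $\gamma$. Lift $\phi_t$ under $w\mapsto c+e^w$ to
an isotopy $\hat\phi_t$ of $\C$. It fixes the preimage $\hat Z$ of
$Z\setminus\{c\}$, which is closed and infinite. By Lemma~\ref{log},
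$\hat\phi_1$ is slow and, having a fixed point, its $n$-th iterate moves the
points of any compact set by $o(n)$. But $\gamma$ is traced in
$\C\setminus\{c\}$, so its winding number about $c$ must be zero.

Thus $\gamma$ lifts to a closed loop in $\C\setminus\hat Z$, which is essential
and traced by $\hat\phi_t$. The lift has fewer double points than $\gamma$,
because $\beta$ does not lift to a closed loop. This is a contradiction.
\end{proof}

\section{The identity lift}\label{s:lift}

In this section we pass from finite sets of fixed points to all of $X$.

\begin{lemma}\label{finite}
Every admissible set is fixed pointwise by some isotopy to $f$.
\end{lemma}

\begin{proof}
The minimal admissible sets have three points on the sphere, one on the torus
and none otherwise. For these, take any isotopy and correct it by M\"obius
transformations or translations as needed. Now suppose that $f_t$ fixes an
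admissible set $Y$ and that $z\in X\setminus Y$. The loop $t\mapsto f_t(z)$ is
traced, so it is null-homotopic in $S\setminus Y$ by
Proposition~\ref{notrace}. Evaluation at $z$ is a fibration from the group of
homeomorphisms fixing $Y$ pointwise onto $S\setminus Y$. Lifting the
null-homotopy deforms $f_t$ to an isotopy to $f$ that fixes $Y\cup\{z\}$.
\end{proof}

Let $M$ be a component of $S\setminus X$. Uniformize it as $M=\D/\Gamma$, where
$\Gamma$ is a free Fuchsian group. For $T\in\Gamma$ let $[T]\in H_1(S,\R)$ be
the class of a corresponding loop. The next proposition records everything that
we need from distortion.

\begin{prop}\label{lift}
The component $M$ is $f$-invariant, and $f|_M$ has a lift $F:\D\to\D$ that
commutes with $\Gamma$ and has the following properties.
\begin{enumerate}
\item No non-trivial element of $\Gamma$ is traced by $F$.
\item If $K\subset\D$ is compact, then $[T]=o(n)$ uniformly over all
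$T\in\Gamma$ for which $F^nK$ meets $TK$.
\item If $\eta\subset\D$ is a compact piecewise geodesic path, then $F^n\eta$
has hyperbolic length at most $e^{o(n)}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $X$ is finite, lift the isotopy given by Lemma~\ref{finite} for $Y=X$. Then
(1) and (2) follow from Proposition~\ref{notrace} and Lemma~\ref{model}.

Suppose that $X$ is infinite. We first note that \emph{an essential loop in $M$
is essential in $S\setminus Y$ for all sufficiently large finite $Y\subset X$}.
Indeed, enclose the loop in a compact connected subsurface $N\subset M$, and
add to $N$ those disk components of $S\setminus N$ that miss $X$. If $Y$ meets
each remaining disk component, then $N$ is $\pi_1$-injective in $S\setminus Y$.

The frontier of $M$ contains a non-isolated point $p$ of $X$; otherwise
$\overline M$ would be open and closed and $X$ would be finite. The derivative
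$Df_p$ fixes a non-zero vector and has positive determinant, so its eigenvalues
are positive. In a chart at $p$, the maps $h_t=(1-t)\id+tf$, $0\le t\le 1$,
thus have invertible derivative at $p$, and they are all injective on one
neighborhood of $p$. They fix the points of $X$ there. Hence
$h_t(\Delta\setminus Y)\subset S\setminus Y$ for a small disk $\Delta$ about
$p$ and every $Y\subset X$. Choose $x\in\Delta\cap M$. The path
$\lambda(t)=h_t(x)$ joins $x$ to $f(x)$ in $M$, so $f(M)=M$. Let $F$ be the
lift of $f|_M$ determined by $\lambda$.

Let $Y\subset X$ be a finite set with at least three points in $\Delta$, and
let $\lambda_Y$ be the path followed by $x$ under an isotopy to $f$ that fixes
$Y$. In $S\setminus Y$ we have
\[
\lambda_Y\,f(\gamma)\,\lambda_Y^{-1}\simeq\gamma
\]
for every loop $\gamma$ based at $x$. When $\gamma\subset\Delta\setminus Y$,
the homotopy $h_t$ gives the same relation with $\lambda$ in place of
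$\lambda_Y$. So $\lambda\lambda_Y^{-1}$ centralizes the image of
$\pi_1(\Delta\setminus Y)$. This image is a non-abelian subgroup of the free
group $\pi_1(S\setminus Y)$, and therefore $\lambda\simeq\lambda_Y$.

For any loop $\gamma$ in $M$ based at $x$, we conclude that
$\lambda f(\gamma)\lambda^{-1}\gamma^{-1}$ is trivial in $S\setminus Y$ for all
large $Y$, and hence in $M$. This says that $F$ commutes with $\Gamma$. Since
$\lambda\simeq\lambda_Y$, the natural map from $\D$ to the universal cover of
$S\setminus Y$ intertwines $F$ with the endpoint of the lifted isotopy. So (1)
and (2) again follow from Proposition~\ref{notrace} and Lemma~\ref{model}, on
taking $Y$ large.

It remains to prove (3). By the Schwarz lemma, the hyperbolic metric of $M$ is
at most $C/\operatorname{dist}(\cdot,X)$ times the metric of $S$, for some
constant $C$. By Remark~\ref{rem:small}, the projection of $F^n\eta$ has length
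at most $e^{o(n)}$ in $S$ and lies at distance at least $e^{-o(n)}$ from $X$.
\end{proof}

\section{Sources and sinks}\label{s:sink}

The lift $F$ preserves orientation and has no fixed point. A set is \emph{free}
if it is disjoint from its image under $F$. We use the following form of
Brouwer's lemma.

\begin{lemma}[\cite{Fr}, Proposition 1.3]\label{chain}
Let $F$ be an orientation preserving homeomorphism of the plane without fixed
points. There is no sequence $V_0,\dots,V_k=V_0$, $k\ge1$, of free open disks,
any two equal or disjoint, in which some positive iterate of $V_i$ meets
$V_{i+1}$ for each $i<k$.
\end{lemma}

The same holds for free path connected sets in place of disks. Indeed, in a
shortest chain $V_0,\dots,V_{k-1}$ are distinct. Join the point of arrival in
each $V_i$ to the point of departure by an arc in $V_i$, and thicken these arcs
slightly.

By a \emph{neighborhood} of $\xi\in\sinfty$ we mean the intersection with $\D$
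of a neighborhood of $\xi$ in $\overline\D$. A \emph{crosscut} in a subset of
$\D$ is an arc that joins two distinct points of $\sinfty$ and otherwise lies
in that subset. The main result of this section is the following.

\begin{prop}\label{sink}
Suppose that $\mu$ is an $f$-invariant Borel probability measure with
$\mu(M)>0$. Then there are an oriented geodesic $g$ in $\D$, from $\alpha$ to
$\omega$, and distinct elements $W_0=\id,W_1,W_2,\dots$ of $\Gamma$ with the
following properties.
\begin{enumerate}
\item Some $F$-orbit converges to $\alpha$ in backward time and to $\omega$ in
forward time. There are arbitrarily small path connected neighborhoods $A_*$ of
$\omega$ and $R_*$ of $\alpha$ with $FA_*\subset A_*$ and
$F^{-1}R_*\subset R_*$.
\item $W_k(0)\to\omega$ and $[W_k]=o(k)$.
\item The stabilizer of $g$ in $\Gamma$ is trivial. If $g_k=W_k^{-1}g$, then
every open set of oriented geodesics that contains one $g_j$ contains $g_k$ for
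a set of $k$ of positive lower density.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the past and future of a disk.}
Choose a point of $\D$ over $\supp(\mu)$, and let $U$ be the largest free open
hyperbolic disk centered there. By maximality there is $z\in\overline U$ with
$Fz\in\overline U$. Put $V=U\cup\{z\}$. Then $V$ is free, and both $V$ and
$V\cup FV$ are path connected. Free groups are residually finite, so $\Gamma$
has a subgroup $\Gamma'$ of finite index whose translates of $V$ are pairwise
disjoint.

Let $P$ be the semigroup generated by those $T\in\Gamma'$ for which some
positive iterate of $V$ meets $TV$. If a product $T_1\cdots T_k$ of such
generators were the identity, the sets $T_1\cdots T_iV$ would contradict
Lemma~\ref{chain}. So $\id\notin P$. With $T$ ranging over $P\cup\{\id\}$, put
\[
A_0=\bigcup_{T}\bigcup_{n\ge1}TF^nV,\qquad
R_0=\bigcup_{T}\bigcup_{n\ge0}T^{-1}F^{-n}V.
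\]
The set $\bigcup_{n\ge1}F^nV$ is path connected and meets its translate by each
generator of $P$. Hence $A_0$ is path connected, and similarly so is $R_0$.
They are disjoint: if $T_1F^aV$ met $T_2^{-1}F^{-b}V$, then $(T_2T_1)^{-1}$
would belong to $P$, and so would the identity.

Let $R$ be the path component of $\D\setminus A_0$ containing $R_0$, and let
$A$ be the path component of $\D\setminus R$ containing $A_0$. For
$T\in P\cup\{F\}$ we have
\begin{equation}\label{invariant}
TA\subset A,\qquad T^{-1}R\subset R.
\end{equation}
Indeed, these inclusions hold for $A_0$ and $R_0$. So $T^{-1}R$ is a path
connected set that misses $A_0$ and meets $R_0$, whence $T^{-1}R\subset R$. In
turn $TA$ misses $R$ and meets $A_0$, whence $TA\subset A$.

A crosscut in $A$ has $R$ on one side, so its other side is contained in $A$.
Likewise a crosscut in $R$ has $A_0$ on one side, so its other side is
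contained in $R$.

\medskip
\emph{Step 2: returns.}
The measure $\mu|_M$ lifts to a finite measure on $\D/\Gamma'$, invariant under
the map induced by $F$. The set $V$ injects into $\D/\Gamma'$ and has positive
measure. Choose an ergodic component that gives $V$ positive measure, and let
$\tau:V\to V$ be the first return map. It is invertible and ergodic for this
measure. For almost every $x\in V$ and all $k\in\Z$, the $k$-th return has the
form
\[
F^{n_k}x=W_k(x)\,\tau^kx,\qquad W_k(x)\in\Gamma'.
\]
Here $W_1(x)\in P$ and $W_{k+l}(x)=W_k(x)W_l(\tau^kx)$. In particular the
$W_k=W_k(x)$ are distinct. By the ergodic theorem $n_k=O(|k|)$.

We claim that for such $x$ and every $\xi\in\sinfty$,
\begin{equation}\label{density}
\{k\ge0: W_k(x)\xi=\xi\}\ \text{ has density zero.}
\end{equation}
The stabilizer of $\xi$ in $\Gamma$ is cyclic, say generated by $T$. If it
contains $\delta j$ of the distinct elements $W_0,\dots,W_j$, then one of them
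is $W_k=T^e$ with $|e|\ge(\delta j-1)/2$. Moreover $F^{n_k}V$ meets $T^eV$ and
$n_k=O(j)$. If this happened for a fixed $\delta>0$ and infinitely many $j$,
then $T$ would be non-trivial and traced, contrary to
Proposition~\ref{lift}(1). This proves the claim.

It follows that \emph{each $\xi\in\sinfty$ is moved by $W_1(x)$ for a set of
$x$ of positive measure}. In particular $P$ has no common fixed point in
$\sinfty$.

\medskip
\emph{Step 3: two intervals.}
Take $T\in P$ and a path in $A$ from some point $a$ to $Ta$. Its forward images
under $T$ form a path in $A$ converging to a point $\xi\in\sinfty$. Applying an
element of $P$ that moves $\xi$ gives a path in $A$ converging to a different
point. Hence $A$ contains a crosscut. Using inverses, so does $R$.

Let $I$ be the set of points of $\sinfty$ of which $A$ is a neighborhood, and
let $J$ be the corresponding set for $R$. These sets are open and disjoint, and
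they are non-empty by the end of Step 1. Any two points of $I$ are the ends of
a crosscut in $A$, so one of the two arcs between them lies in $I$. Thus $I$ is
an interval, and so is $J$. By \eqref{invariant}, each of the two closed
intervals
\[
L=\overline I\qquad\text{and}\qquad L=\sinfty\setminus J
\]
is mapped into itself by $P$.

\medskip
\emph{Step 4: contraction.}
If $T_i\in P$ and $T_1\cdots T_kL$ contains an endpoint $\xi$ of $L$, then
$T_1$ fixes $\xi$, since it preserves orientation, and inductively so does
every $T_i$. By Step 2 and ergodicity, almost every $x$ therefore has
$W_l(x)L\subset\Int L$ for some $l>0$ and both choices of $L$. Since $\Gamma$
is countable, we can fix $l$ and $W$ with $WL\subset\Int L$ for both choices
and with $W_l(x)=W$ on a set of positive measure. For almost every $x$ we then
have
\begin{equation}\label{block}
W_{k+l}=W_kW\quad\text{for infinitely many }k>0.
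\end{equation}

Let $\Pi$ be the half-plane whose arc at infinity is $\sinfty\setminus J$. The
half-planes $W_k\Pi$ are nested, and the geodesics bounding $\Pi$ and $W\Pi$
are a positive distance apart. So by \eqref{block} the $W_k\Pi$ leave every
compact set, and they shrink to a point $\omega(x)\in\sinfty$. The set $A$ does
not accumulate on $J$, so $WA\setminus\Pi$ is bounded and $WA$ lies within some
distance $r$ of $\Pi$. For $k$ as in \eqref{block}, $W_{k+l}A$ lies within
distance $r$ of $W_k\Pi$. Therefore the nested sets $W_kA$ also shrink to
$\omega(x)$.

The nested compact intervals $W_k\overline I$ shrink to $\omega(x)$ and are
eventually contained in $I$. Hence $\omega(x)\in I$ almost everywhere. Since
$\omega(x)=W_k\,\omega(\tau^kx)\in W_kI$, each $W_kA$ is a neighborhood of
$\omega(x)$. It is path connected, it is mapped into itself by $F$, and it
contains $F^nx$ for $n>n_k$.

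The same argument in backward time shows that the sets $W_{-k}R$ are
neighborhoods shrinking to a point $\alpha(x)\in J$. They are mapped into
themselves by $F^{-1}$, and $W_{-k}R$ contains $F^nx$ for $n\le n_{-k}$. Let
$g(x)$ be the geodesic from $\alpha(x)$ to $\omega(x)$. For almost every $x$ we
have proved (1), and (2) follows from Proposition~\ref{lift}(2) because
$n_k=O(k)$.

\medskip
\emph{Step 5: a typical geodesic.}
The map $x\mapsto g(x)$ is measurable and $g(\tau^kx)=W_k^{-1}g(x)$. If it were
constant on a set of positive measure, then for typical $x$ in that set $W_k$
would fix $\omega(x)$ for a set of $k$ of positive density, contradicting
\eqref{density}. Only countably many geodesics have non-trivial stabilizer, so
almost every $g(x)$ has trivial stabilizer. The rest of (3) is the ergodic
theorem, applied to a countable base for the space of oriented geodesics.
\end{proof}

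\section{Proof of Theorem~\ref{main}}\label{s:proof}

Suppose that $g$, $\alpha$, $\omega$ and $W_k$ are as in
Proposition~\ref{sink}. Two geodesics \emph{cross} if they meet transversely in
$\D$. We first show that $g$ crosses one of its translates. We then state the
proposition that turns a crossing into exponential growth, deduce the theorem,
and finally prove that proposition.

\begin{lemma}\label{cross}
There exists $B\in\Gamma$ such that $Bg$ crosses $g$.
\end{lemma}

\begin{proof}
Suppose not. Then the projection $\gamma:\R\to M$ of $g$ is injective. Let
$\sigma$ be a geodesic segment crossing $g$ at the point over $\gamma(0)$,
short enough to be identified with its image in $M$. A translate of $g$ that
meets $\sigma$ does not cross $g$, so if $\sigma$ is short enough it is close
either to $g$ or to the reverse of $g$. Choose disjoint $A_*$ and $R_*$ as in
Proposition~\ref{sink}(1). A translate close to the reverse of $g$ would give
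an $F$-orbit that passes from $A_*$ to $R_*$, which is impossible. So we may
assume that $\gamma$ always crosses $\sigma$ transversely and in the same
direction.

Infinitely many $g_k$ meet $\sigma$, and they do so at distinct points. For
such $k$ let $t_k$ be the time at which $g$ meets $W_k\sigma$. Then
$\gamma(t_k)$ is the point $g_k\cap\sigma$, and $t_k\to+\infty$. The element
$W_k$ is represented by the loop made of $\gamma[0,t_k]$ and a subarc of
$\sigma$.

Choose indices $a,b,c$ such that $\gamma(t_c)$ is interior to the subarc
$\sigma'$ of $\sigma$ bounded by $\gamma(t_a)$ and $\gamma(t_b)$. Let $\kappa$
be the closed curve formed by $\sigma'$ and the part of $\gamma$ between $t_a$
and $t_b$, and fix $s>\max\{0,t_a,t_b\}$. Since $\gamma$ is injective,
$\gamma[s,\infty)$ meets $\kappa$ only in the interior of $\sigma'$, and always
with the same sign. Apart from $\gamma[s,t_k]$, the loop representing $W_k$ has
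bounded length. Up to a bounded error, then, the intersection number
$|[W_k]\cdot[\kappa]|$ in $S$ is the number of times that $\gamma[s,t_k]$
crosses $\sigma'$.

By Proposition~\ref{sink}(3), applied near $g_c$, there is $\delta>0$ such that
for large $j$ at least $\delta j$ of the geodesics $g_0,\dots,g_j$ cross
$\sigma'$. For the one with the largest $t_k$ we get
$|[W_k]\cdot[\kappa]|\ge\delta j-O(1)$ with $k\le j$. This contradicts
$[W_k]=o(k)$.
\end{proof}

\begin{prop}\label{growth}
If $Bg$ crosses $g$ for some $B\in\Gamma$, then there are a compact piecewise
geodesic path $\eta\subset\D$, an integer $m>0$ and $d>0$ such that
$F^{mj}\eta$ has hyperbolic length at least $(2^j-1)d$ for all $j\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The iterate $f^n$ named in the theorem is a distortion element, preserves $\mu$
and has an admissible set. Replace $f$ by it, so that the standing assumption
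holds. If $\supp(\mu)\not\subset X$, then some component $M$ of $S\setminus X$
has positive measure, and Proposition~\ref{sink} applies. By Lemma~\ref{cross}
and Proposition~\ref{growth}, the length of some path grows exponentially under
$F$. This contradicts Proposition~\ref{lift}(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{growth}]
Here geodesics and half-planes are regarded as closed subsets of
$\overline\D$. Let $\Omega$ be a half-plane with $\omega$ in its interior,
small enough to miss $\alpha$, $Bg$ and $B^{-1}g$. Then $B\Omega$ misses $g$.

Let $k\to\infty$ along a sequence for which $g_k\to g$. We can write $W_k$ as
an isometry that carries $g_k$ to $g$ and tends to the identity, followed by a
translation along $g$. Since $W_k(0)\to\omega$, it follows that $W_k\to\omega$
uniformly on compact subsets of $\overline\D\setminus\{\alpha\}$, and in
particular on $B(\Omega\cup g)$. For large $k$ in the sequence, $B\Omega$
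misses $g_k$ and $Bg$ crosses $g_k$. Thus $G=W_kB$ satisfies
\[
G(\Omega\cup g)\subset\Int\Omega,\qquad G\Omega\cap g=\emptyset,\qquad
Gg\text{ crosses }g.
\]
In particular the ends of $Gg$ separate $\omega$ from every point of
$\sinfty\setminus\Omega$. Choose one such element $G_1$, and then another,
$G_2$, with $G_2\Omega$ so near $\omega$ that it misses $G_1\Omega$. Let $d>0$
be the hyperbolic distance between $G_1\Omega$ and $G_2\Omega$. For a word
$w=i_1\dots i_j$ in $\{1,2\}$ put $G_w=G_{i_1}\cdots G_{i_j}$. The $2^j$
half-planes $G_w\Omega$ with $w$ of length $j$ are pairwise at distance at
least $d$.

Choose $A_*$ and $R_*$ as in Proposition~\ref{sink}(1), so small that for
$i=1,2$,
\[
A_*\subset\Omega,\quad BA_*\cap\Omega=\emptyset,\quad
G_iR_*\subset\Omega\setminus g,\quad A_*\cap G_i(R_*\cup A_*)=\emptyset.
\]
Since an orbit runs from $\alpha$ to $\omega$, there is $m>0$ such that
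$F^mR_*$ meets $A_*$. Let $\eta$ be a compact path in $(g\cup Bg)\cap\D$ from
$BA_*$ to $A_*$. All the sets $G_wG_iR_*$ lie in $\Omega\setminus g$, so $\eta$
misses them. It suffices to prove that
\[
F^{mj}\eta\ \text{ meets }\ G_wA_*\quad\text{for every word $w$ of length $j$.}
\]

This holds for $j=0$. Assume it for $w$, and fix $i\in\{1,2\}$. The path
$\eta'=G_w^{-1}F^{mj}\eta$ meets $A_*$. It also meets $A'=G_w^{-1}BA_*$,
because $BA_*$ is forward invariant. It misses $G_iR_*$, because $\eta$ misses
the backward invariant set $G_wG_iR_*$. Since $G_w\Omega\subset\Omega$, the set
$A'$ and the point $G_w^{-1}B\omega$ lie outside $\Omega$. Hence
$A'\cup\eta'\cup A_*$ contains a crosscut from a point outside $\Omega$ to
$\omega$.

On the other hand, the path connected set
\[
Q=G_iR_*\cup F^{-m}G_iA_*
\]
contains $G_iR_*$ and $G_iA_*$, and so contains a crosscut joining the ends of
$G_ig$. The two crosscuts have linked ends, so they meet. The forward invariant
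sets $A'$ and $A_*$ miss both $G_iR_*$ and $G_iA_*$, and therefore they miss
$Q$. So $\eta'$ meets $Q$, necessarily in $F^{-m}G_iA_*$. That is,
$F^{m(j+1)}\eta$ meets $G_wG_iA_*$, which completes the induction.
\end{proof}

\end{document}
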